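\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\title{\Large\bf Static potentials of open strings on backreacting D3-branes\\ for arbitrary Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a probe string at distance $r$ from a half-BPS stack of $N_{F1}$ open strings ending on D3-branes, using the fully backreacted geometry of any genus. We obtain the gravitational potential on the supersymmetric profile exactly. For small stacks in the fundamental-string regime it grows as $N_{F1}^{1/6}$ with an explicit coefficient, which corrects an earlier estimate linear in $N_{F1}$. We then consider the gauge potential, which involves no choice of profile. We prove that it equals a Coulomb term fixed by the first row of the Young tableau, up to an attractive remainder bounded by a universal multiple of $\sqrt\lambda/r$. Finally we derive its leading behavior near the BPS angle in closed form for every tableau.
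\end{abstract}

\tableofcontents

\section{Introduction}

A half-BPS stack of fundamental strings ending on $N$ D3-branes is labeled by a Young tableau with one box per string. Its near-horizon geometry is one of the smooth solutions of D'Hoker, Estes and Gutperle \cite{DEG}, which are dual to Wilson lines of ${\cal N}=4$ Yang-Mills theory. Benichou and Estes \cite{BE} used these solutions to study the attraction between the stack and one further string. For a rectangular tableau with small charges they proposed the gravitational potential
\be\label{old}
E(r)=\#\,\frac{g_sN_{F1}}{N\,r}+\mbox{subleading},
\ee
where the number $\#$ depends on the profile of the probe and was not computed. They also estimated the gauge potential, obtained by minimizing over profiles, as $\#\sqrt{g_sN}/r$, and left the case of large charges open.

In this paper we treat both potentials for arbitrary genus and arbitrary charges. Let the longest rows of the tableau have length $K_1$, let there be $n_1$ such rows, and set
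\be
\lambda=4\pi g_sN,\qquad \bar K=K_1-N_{F1}/N .
\ee
The gravitational potential depends on a profile, and we take the supersymmetric one, which is one of the two proposed in \cite{BE}. We find the exact formula \eqref{Eexact}, and from it
\be\label{res1}
\frac{g_s\bar K}{2}\ \le\ -rE(r)\ \le\ \frac{g_s\bar K}{2}+\frac{\sqrt\lambda}{4}.
\ee
The first inequality rules out \eqref{old} for this profile. For small stacks, in the regime specified in \eqref{regime}, the correct law is
\be\label{res2}
E(r)=-\frac{\Gamma(\frac56)\Gamma(\frac{11}{12})}{\Gamma(\frac34)}\,\frac{\sqrt\lambda}{2\pi r}
\left(\frac{2\sqrt\lambda\,N_{F1}}{N^2}\right)^{1/6}\big(1+o(1)\big).
\ee

Next let $V(r,\theta)$ be the gauge potential between the stack and an antiquark whose scalar coupling makes an angle $\theta\in[0,\pi]$ with that of the stack. For every tableau and every angle we show that
\be\label{res3}
0\ \le\ -rV(r,\theta)-\frac{g_s\bar K}{2}(1+\cos\theta)\ \le\ \frac{\sqrt\lambda}{2\pi}\left(1+\cos\theta+3\sqrt{\sin\theta}\right).
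\ee
When $\bar K$ is of order $N$, as it is for a tableau whose sides are of order $N$, the bounds \eqref{res1} and \eqref{res3} determine $E$, and $V$ at fixed $\theta<\pi$, up to a relative error $O(\lambda^{-1/2})$. Near the BPS angle the Coulomb term is subleading, and for every nonempty tableau we find
\be\label{res4}
V(r,\pi-\epsilon)=-\frac{1}{3r}\sqrt{\frac{\lambda}{3\pi}\Big(1-\frac{n_1}{N}\Big)}\;\epsilon^{3/2}\,\big(1+o(1)\big),\qquad \epsilon\to0 .
\ee
As in \cite{BE}, all statements concern a classical static probe in a regular supergravity background.

\paragraph{Strategy and content of the paper.}
We do not solve the equations of motion of the string. Instead we bound its energy from above with trial profiles and from below with calibrations. Section \ref{sec:sol} presents the solutions and shows that the dilaton never exceeds its asymptotic value. Section \ref{sec:strings} splits the energy of the probe into a BPS part and a sum of squares. The gravitational potential is computed in section \ref{sec:grav} and the gauge potential in section \ref{sec:gauge}. We conclude in section \ref{sec:disc}. Two longer estimates are given in the appendices.

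\paragraph{Earlier work.}
The $1/r$ dependence of the gravitational potential was first found in linearized gravity \cite{Ben}, and \eqref{old} also appears in \cite{BEletter}. The gauge potential is known for two fundamental lines \cite{RY,Mal}, and for a fundamental line and a probe D5-brane \cite{TY}. Recent studies of the fusion of fundamental lines include \cite{KRS,CGS}. In the backreacted geometries, \cite{AD} found the strings that describe a fundamental loop lying on top of the heavy one. We are not aware of a computation at finite separation in these geometries beyond \cite{BE,BEletter}. We rely on the parametrization of Okuda and Trancanelli \cite{OT}. The coordinates of section \ref{sec:strings} are modeled on Lunin's description of strings ending on branes \cite{Lunin}, and the use of calibrations in the presence of flux is standard \cite{GPT}.

\section{The bubbling solutions}\label{sec:sol}

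\subsection{The solutions in terms of one analytic function}

The Einstein metric and the NSNS two-form of \cite{DEG} are
\be
ds^2=f_1^2\,\frac{dw^2-dt^2}{w^2}+f_2^2ds^2_{S^2}+f_4^2ds^2_{S^4}+4\rho^2|dv|^2,\qquad B_{(2)}=b_1\,{\rm vol}_{AdS_2},
\ee
where $v=x+iy$ lies in the upper half-plane. In the conventions of \cite{BE} the dilaton is $\Phi=2\phi$, and the fields we need are
\be\label{fields}
e^{4\phi}=-\frac{N_2}{N_1},\quad f_1^4=-4e^{2\phi}h_1^4\frac{W}{N_1},\quad \rho^8=-\frac{W^2N_1N_2}{h_1^4h_2^4},\quad b_1=-2i\frac{h_1^2h_2\widetilde W}{N_1}-2\tilde h_2 .
\ee
Here $h_1,h_2$ are harmonic, $W=\p h_1\bar\p h_2+{\rm c.c.}$, $\widetilde W=\p h_1\bar\p h_2-{\rm c.c.}$ and $N_i=2h_1h_2|\p h_i|^2-h_i^2W$.

Let the tableau have $n_I$ rows of length $K_I$, with $K_1>\dots>K_{g+1}=0$ and $\sum_In_I=N$. According to \cite{OT}, the harmonic functions are
\be\label{F}
h_1=\frac{\alpha'}{2g_s}h,\qquad h_2+i\tilde h_2=\frac{\alpha'}{2}(y+ix),\qquad F(v)=p+ih=v-\int\frac{d\mu(t)}{v-t}.
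\ee
The measure $d\mu=h_0(t)dt/\pi$, with $h_0(t)=h(t,0)$, is supported on $g+1$ cuts $[e_{2I},e_{2I-1}]$, where $e_1>e_2>\dots$. On the $I$-th cut $p$ is a constant $p_I$, and the D3- and D5-brane charges are encoded in
\be\label{charges}
\mu\big([e_{2I},e_{2I-1}]\big)=2\pi g_sn_I,\qquad p_I=\pi g_s\big(K_I-N_{F1}/N\big).
\ee
The origin of $v$ is chosen so that $\int t\,d\mu=0$. Note that $\mu$ has total mass $\lambda/2$ and that $p_1=\pi g_s\bar K$. We define
\be
P=h-yh_y=2y^3\!\int\frac{d\mu(t)}{|v-t|^4},\qquad Q=h_yP-yh_x^2,
\ee
where subscripts $x,y$ denote derivatives.

We consider regular solutions with $g\ge1$. Regularity means that the ten-dimensional fields are smooth, that $f_1\neq0$, and that $h_y,P,Q>0$ for $y>0$. The density $h_0$ is positive inside the cuts and vanishes as a square root at their ends. Since $F'$ is a polynomial divided by $\prod_a(v-e_a)^{1/2}$, we have $|F'|\le C(1+y^{-1/2})$.

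With $c_1=\alpha'/2g_s$ and $c_2=\alpha'/2$, equation \eqref{F} gives $2W=c_1c_2h_y$, $2\widetilde W=ic_1c_2h_x$, $2N_1=-c_1^3c_2hQ$ and $2N_2=c_1c_2^3yP$. Then \eqref{fields} becomes
\be
e^{4\phi}=g_s^2D,\qquad e^\phi f_1^2=\alpha'\cF,\qquad 4e^{2\phi}f_1^2\rho^2=\alpha'^2\Delta,\qquad b_1=-\alpha'\beta,
\ee
with
\be\label{D}
D=\frac{yP}{hQ},\qquad \Delta=\frac{h_yP}{Q}=1+\frac{yh_x^2}{Q},\qquad \cF^2=\frac{yh^2\Delta}{Q},\qquad \beta=x+\frac{yhh_x}{Q}.
\ee
At large $|v|$, because the first moment of $\mu$ vanishes,
\be\label{asym}
\frac hy,\ \ D,\ \ \Delta,\ \ \frac{\sqrt\lambda\,\cF}{|v|^2}\ =\ 1+O(|v|^{-2}),\qquad \beta,\ \ p-x\ =\ O(|v|^{-1}).
\ee
In this region the geometry is $AdS_5\times S^5$ with vanishing $B$-field, and $\theta=\arg v$ is the polar angle of the five-sphere. Up to relative errors $O(|v|^{-2})$, the Poincar\'e coordinates are $r=w$ and $z=\sqrt\lambda\,w/|v|$.

\subsection{A bound on the dilaton and its consequences}

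The axion vanishes, so the dilaton obeys
\be
\nabla^2\Phi=-\tfrac12e^{-\Phi}|H_{(3)}|^2+\tfrac12e^{\Phi}|F_{(3)}|^2 .
\ee
The flux $H_{(3)}$ has a leg along time, so $|H_{(3)}|^2\le0$. The flux $F_{(3)}$ is purely spatial, so $|F_{(3)}|^2\ge0$. Hence $\nabla^2\Phi\ge0$. As $\Phi$ is constant along $AdS_2$, this is an elliptic inequality on the smooth eight-dimensional internal manifold. That manifold has a single end, where $D\to1$. The maximum principle therefore gives
\be\label{Dbound}
0<D\le1 .
\ee

Consider now the half-line $y=0$, $x>e_1$. There $P\simeq y^3F'''/3$ and $Q\simeq y^3(F'F'''-3F''^2)/3$. We use $p=F(x)$ as the coordinate and set $u=dx/dp=1/F'\in(0,1)$. Then
\be\label{Dline}
D=\frac{F'''}{F'\,(F'F'''-3F''^2)}=u^2-\frac{3u\,u_p^2}{u_{pp}} .
\ee
Since $F'$, $F'''$ and $D$ are positive, $u_{pp}=-u^5(F'F'''-3F''^2)$ is negative. In particular $D\ge u^2$.

The function $\tau=u/\sqrt{1-u^2}$ satisfies $\tau_{pp}=(1-D)\,u_{pp}\,(1-u^2)^{-5/2}$, so it is concave by \eqref{Dbound}. It vanishes at $p=p_1$ and grows as $p/\sqrt\lambda$. Writing $q=p-p_1$, we conclude that $\tau\ge q/\sqrt\lambda$. Equivalently, and after one integration,
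\be\label{ubound}
u\ge\frac{q}{\sqrt{q^2+\lambda}},\qquad x-e_1\ge\sqrt{q^2+\lambda}-\sqrt\lambda .
\ee
Letting $x\to\infty$ in the second inequality, we obtain
\be\label{ebound}
e_1\le p_1+\sqrt\lambda .
\ee

\section{Static strings in the bubbling geometry}\label{sec:strings}

\subsection{The energy as a sum of squares}

Set $U=1/w$. A static probe is a curve in $(U,v)$ that runs from the horizon, where $U(1+|v|)\to0$, to an endpoint $(U_0,v_0)$ near the boundary. We keep it at fixed points of the two spheres, since motion on them only adds energy. The string-frame Nambu-Goto term and the $B$-field coupling give the energy
\be
2\pi{\cal E}_\pm=\int\big(d\ell\pm\beta\,dU\big),\qquad d\ell^2=\cF^2dU^2+\Delta U^2|dv|^2 ,
\ee
for the two orientations. By \eqref{asym}, the inertial mass to be subtracted is $\sqrt\lambda/(2\pi z_0)=U_0|v_0|/2\pi$, up to terms that vanish at the boundary. Introducing the one-form
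\be
\omega=d(Ux)-\beta\,dU=U\,dx-\frac{yhh_x}{Q}\,dU,
\ee
we can write
\be\label{energy}
2\pi{\cal E}_\pm=\pm U_0x_0+\int(d\ell\mp\omega).
\ee
Equation \eqref{D} implies $d\ell^2-\omega^2=\frac yQ(h\,dU+Uh_xdx)^2+\Delta U^2dy^2$. This becomes diagonal in the coordinates
\be
Y=Uh,\qquad R=\frac{y}{Uh},
\ee
where $R$ tends to $r$ at the boundary. Indeed $h\,dU+Uh_xdx=(P\,dY-Y^2h_ydR)/h$ and $U\,dy=(y\,dY+Y^2dR)/h$. Using also $dp=h_ydx-h_xdy$, we find
\be\label{squares}
d\ell^2=\omega^2+D\,dY^2+\frac{Y^4h_y}{hQ}\,dR^2,\qquad \omega=\frac DR\,dp+\frac{Y^2h_x}{Q}\,dR .
\ee
Thus $|\omega|\le d\ell$, with equality exactly on the curves of constant $Y$ and $R$. It follows that ${\cal E}_+$ can equal the inertial mass only at $\theta=0$, and ${\cal E}_-$ only at $\theta=\pi$. The first orientation is that of a quark, parallel to the stack, and the second is that of an antiquark.

On a curve of constant $R$ we have $R(d\ell+\omega)=\sqrt{D^2dp^2+D\,dy^2}+D\,dp$. This expression is nondecreasing in $D$ for either sign of $dp$. So \eqref{Dbound} compares the energy with a length in a flat plane:
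\be\label{flat}
d\ell+\omega\ \le\ \frac1R\left(\sqrt{dp^2+dy^2}+dp\right)\qquad(R\mbox{ constant}).
\ee
Because $h_y>0$, the pair $(p,y)$ is a global coordinate system on the open half-plane.

\subsection{Calibrations}

By scale invariance, the infimum of $\int(d\ell+\omega)$ over curves ending at $(U,v)$ has the form $U\sigma(v)$. The gauge potential of the antiquark is the minimal energy minus the mass:
\be\label{Omega}
V(r,\theta)=-\frac{\Omega(\theta)}{2\pi r},\qquad \Omega(\theta)=\lim_{|v|\to\infty,\ \arg v=\theta}\big(|v|+x-\sigma(v)\big).
\ee
To see that the limit exists, extend a curve along the ray at constant $R$ and apply \eqref{flat}. This shows that $|v|+x-y\sigma/h$ cannot drop by more than $O(1/|v|)$ beyond the point $v$. It is also bounded above, as section \ref{sec:bounds} will show.

Trial curves give lower bounds on $\Omega$. Upper bounds come from the following criterion. Let $s(v)$ be continuous and piecewise $C^1$ for $y>0$, with $s\le C(1+|v|)$. Define
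\be\label{H}
\cH[s]=|\nabla s|^2-2s_x+\frac{2h_x}{h}\,s+\frac{Q}{yh^2}\,s^2 .
\ee
\emph{If $\cH[s]\le0$ wherever $s>0$, then $\sigma\ge s$.}

To prove this, let $\|\cdot\|$ be the norm on one-forms dual to $d\ell^2$. From \eqref{D},
\be\label{norm}
\|d(Us)-\omega\|^2=\frac{(s+yhh_x/Q)^2}{\cF^2}+\frac{(s_x-1)^2+s_y^2}{\Delta}=1+\frac{\cH[s]}{\Delta}.
\ee
Hence $d(Us_+)\le d\ell+\omega$ for $s_+=\max(s,0)$; where $s_+=0$ this is just $|\omega|\le d\ell$. We integrate along the string and use that $Us_+$ vanishes at the horizon. Curves that run along $y=0$ or along a seam of $s_+$ are covered by approximation.

\section{The gravitational potential}\label{sec:grav}

\subsection{The exact potential on the supersymmetric profile}

A supersymmetric quark string has no interaction energy. By \eqref{energy} and \eqref{squares} there is exactly one such profile, namely $Y=0$ and $R=r$. Explicitly,
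\be\label{profile}
y=0,\qquad w=r\,F'(x),\qquad x>e_1 .
\ee
The string reaches the horizon at $x=e_1$, where $F'$ diverges. In $AdS_5\times S^5$ one has $F=\sqrt{v^2-\lambda}$, and \eqref{profile} is the straight string at constant $r$.

On this profile $d\ell=D\,dp/r$. The gravitational potential of \cite{BE} is the Nambu-Goto energy in the Einstein metric multiplied by $\sqrt{g_s}$, minus the inertial mass. This choice of metric replaces $d\ell$ by $D^{-1/4}d\ell$. For an endpoint at $p$ the mass is $(p+O(1/p))/2\pi r$. Letting $r/z_0\to\infty$, we obtain
\be\label{Eexact}
E_\gamma(r)=-\frac{1}{2\pi r}\left[\pi g_s\bar K+\int_{e_1}^\infty\big(1-D^\gamma\big)F'\,dx\right],\qquad D=\frac{F'''}{F'(F'F'''-3F''^2)} .
\ee
The potential of \cite{BE} is $E=E_{3/4}$, while $E_1$ is its analog in the string frame. The formula holds for any genus and any charges.

From \eqref{Dbound}, $D\ge u^2$ and \eqref{ubound} we have, for both values of $\gamma$,
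\be
0\le1-D^\gamma\le1-u^2\le\frac{\lambda}{q^2+\lambda}.
\ee
The integral in \eqref{Eexact} therefore lies between $0$ and $\pi\sqrt\lambda/2$. This proves \eqref{res1}.

For a rectangle with $n$ rows and $k$ columns, \eqref{res1} gives $-rE\ge\frac12g_sk(1-n/N)$. This exceeds $g_sN_{F1}/N=g_skn/N$ by the factor $\frac12(N/n-1)$, which is unbounded in the regime $n\ll N$ considered in \cite{BE}. So \eqref{old} cannot hold on this profile for any constant $\#$. The argument for \eqref{old} assumed a Taylor expansion in the two charges that vanishes when either charge does. Our bound shows that the potential does not vanish as $n/N\to0$ at fixed $g_sk/\sqrt\lambda$.

\subsection{Small stacks}

Let $\nu N=N-n_{g+1}$ be the number of nonempty rows, and define
\be\label{regime}
\kappa=\frac{\sqrt\lambda K_1}{4N},\qquad \varpi=\max\big(\kappa,\nu^{1/3}\big),\qquad \ell_F=\left(\frac{2\sqrt\lambda N_{F1}}{N^2}\right)^{1/6},\qquad \frac{\varpi}{\ell_F}\to0 .
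\ee
In units of the $AdS$ radius, $\kappa$ and $\nu^{1/3}$ measure the sizes of the D3- and D5-branes into which the stack polarizes, and $\ell_F$ is the gravitational radius of the strings. The limit in \eqref{regime} places the branes well inside that radius. For a rectangle it reads $\nu\ll\kappa\ll\nu^{1/5}$, which lies within the range of small charges studied in \cite{BE}.

In appendix \ref{app:small} we prove that in this limit, for tableaux of any shape,
\be\label{Dlimit}
D\to\frac{1}{1+\xi^{-6}}\qquad\mbox{at fixed}\quad \xi=\frac{p-p_{g+1}}{\sqrt\lambda\,\ell_F},
\ee
and that the limit may be taken inside the integral \eqref{Eexact}. The term $\pi g_s\bar K\le\sqrt\lambda\,\kappa$ is negligible compared with $\sqrt\lambda\,\ell_F$. An integration by parts gives a beta integral,
\be
c_\gamma=\int_0^\infty\Big[1-(1+\xi^{-6})^{-\gamma}\Big]d\xi=\frac{\Gamma(\frac56)\Gamma(\gamma+\frac16)}{\Gamma(\gamma)} .
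\ee
Therefore $E_\gamma=-c_\gamma\sqrt\lambda\,\ell_F(1+o(1))/2\pi r$. For $\gamma=3/4$ this is \eqref{res2}, and in the string frame $c_1=\pi/3$.

As a check, the distance from the stack in the asymptotic string frame is $l=\lambda^{1/4}\sqrt{\alpha'}\,\ell_F\,\xi$. Then \eqref{Dlimit} reads $g_s^2e^{-2\Phi}=1+32\pi^2g_s^2\alpha'^3N_{F1}/l^6$. This is the harmonic function of $N_{F1}$ fundamental strings in flat space \cite{DGHR}, with the correct normalization. Note that \eqref{old} scales as $\sqrt\lambda\,\ell_F^6$, the strength of the linearized field. The true potential scales as $\sqrt\lambda\,\ell_F$, because it is dominated by the part of the probe within a distance of order $\ell_F$, where linearization fails.

\section{The gauge potential}\label{sec:gauge}

\subsection{Bounds at all angles}\label{sec:bounds}

\paragraph{A trial string.}
Take the curve of constant $R$ that is a straight segment in the $(p,y)$ plane, from $(p_1,0)$ to the endpoint. It starts on the first cut, where $h/y=1+\int d\mu/|v-t|^2$ diverges. So $U=y/(Rh)\to0$ there, and the curve does begin at the horizon. By \eqref{flat},
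\be
\frac yh\,\sigma\le\sqrt{(p-p_1)^2+y^2}+p-p_1=|v|+x-p_1(1+\cos\theta)+o(1).
\ee
Hence $\Omega\ge p_1(1+\cos\theta)$ for $\theta<\pi$. At $\theta=\pi$ the BPS string saturates $\sigma\ge0$, so $\Omega(\pi)=0$.

\paragraph{A calibration.}
For $\theta<\pi$ let $c=\cos\frac\theta2$, $\Lambda=\sqrt{\lambda\sin\theta}$ and $\zeta={\rm Re}\big[e^{-i\theta/2}(v-e_1)\big]$. Define
\be
s=2c\zeta+\frac{\Lambda^2}{c\zeta}-3\Lambda\quad\mbox{for }\zeta>\frac\Lambda c,\qquad s=0\quad\mbox{otherwise}.
\ee
This function is continuous. Where it is positive, $s\le2c\zeta$ and $s'=2c-\Lambda^2/(c\zeta^2)\ge c$. The first two terms of \eqref{H} are then
\be\label{first}
s'(s'-2c)\le-\Lambda^2/\zeta^2 .
\ee
For the other two we use $Q\le h_yP\le hP/y$, which gives
\be\label{second}
\frac{2h_x}{h}s+\frac{Q}{yh^2}s^2\le\frac{2y}{h}\int\frac{s\,\big(s-2(x-t)\big)}{|v-t|^4}\,d\mu(t).
\ee
Write $v-t=e^{i\theta/2}(\zeta_t+i\eta_t)$. Since $t\le e_1$, we have $\zeta_t\ge\zeta$. The numerator in \eqref{second} is convex in $s\in[0,2c\zeta_t]$. It vanishes at $s=0$, and at $s=2c\zeta_t$ it equals $2\sin\theta\,\zeta_t\eta_t\le\sin\theta\,|v-t|^2$. As $y\le h$ and $|v-t|\ge\zeta$, the right side of \eqref{second} is at most $\lambda\sin\theta/\zeta^2$. Together with \eqref{first} this gives $\cH[s]\le0$.

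On the ray $\arg v=\theta$ we have $s=(|v|-e_1)(1+\cos\theta)-3\Lambda+o(1)$. We conclude that
\be
p_1(1+\cos\theta)\ \le\ \Omega(\theta)\ \le\ e_1(1+\cos\theta)+3\sqrt{\lambda\sin\theta}.
\ee
With \eqref{ebound} and $p_1=\pi g_s\bar K$, this proves \eqref{res3}.

\subsection{The potential near the BPS angle}

Let $\theta=\pi-\epsilon$, and let
\be
A=\int_{-\infty}^{e_3}h_0\,dx=\frac{\pi\lambda}{2}\Big(1-\frac{n_1}{N}\Big)
\ee
be the area under $h_0$ over all cuts but the first. We show that, in a fixed geometry,
\be\label{nearBPS}
\Omega(\pi-\epsilon)=\frac23\sqrt{\frac{2A}{3}}\;\epsilon^{3/2}\,\big(1+o(1)\big),
\ee
which is \eqref{res4}. Here we construct a string that attains this value. Appendix \ref{app:cal} proves that no string does better.

Choose $y_0=O(\sqrt\epsilon)$ and a continuous function $j(x)\ge0$ of unit integral, compactly supported in the interiors of the cuts $2,\dots,g+1$. The string has four pieces. Along the first three $x$ decreases and $\omega<0$, so that $d\ell+\omega\le(d\ell^2-\omega^2)/(2|\omega|)$. Dots denote $d/dx$, and the cost of a piece means $\int(d\ell+\omega)$.
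\begin{enumerate}
\item The string leaves the horizon at $e_2$ and enters the gap $(e_3,e_2)$ along $y=0$, at $R=\epsilon r$. This costs nothing.
\item Over a fixed closed interval inside this gap, still at $R=\epsilon r$, the height $y$ rises linearly from $0$ to $\epsilon y_0$. By \eqref{squares} the cost is at most $\int\dot y^2\,|dx|/(2R\dot p)=O(\epsilon^2)/r$.
\item The string passes above the remaining cuts at constant $Y=y_0/r$, with $\dot R=-(1-\epsilon)\,r\,j(x)$, and ends at $R=r$, $y=y_0$. Here \eqref{squares} gives $\omega=\frac{Yh_y}{hQ}(P+Yyh_x\dot R)\,dx$. On the support of $j$, $P\to h_0>0$ uniformly as $\epsilon\to0$. The cost is therefore at most
\be
\int\frac{Y^3\dot R^2\,|dx|}{2(P+Yyh_x\dot R)}=\frac{y_0^3}{2r}\int\frac{j^2}{h_0}\,dx\ \big(1+o(1)\big).
\ee
\item At $R=r$, the string follows a straight line in the $(p,y)$ plane out to the boundary. It starts at a bounded value of $p$, so by \eqref{flat} the cost is at most $\big(|v|+x-\epsilon y_0+O(\epsilon^2)\big)/r$ as $|v|\to\infty$.
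\end{enumerate}
The integral $\int j^2/h_0$ can be brought arbitrarily close to $1/A$ by letting $j$ approximate $h_0/A$ on those cuts. Adding the four costs, we get
\be
\Omega\ge\epsilon y_0-\frac{y_0^3}{2A}-o(\epsilon^{3/2}).
\ee
The choice $y_0=\sqrt{2A\epsilon/3}$ gives the right side of \eqref{nearBPS}.

\paragraph{Comparison with two fundamental lines.}
The hanging string of \cite{Mal} is given in terms of a parameter $l$ by
\be
\theta=2l\,I_0,\qquad V=-\frac{2\sqrt\lambda}{\pi r}(1-l^2)^{3/2}I_2^2,\qquad I_m=\int_1^\infty\frac{t^{-m}\,dt}{\sqrt{(t^2-1)(t^2+1-l^2)}} .
\ee
As $l\to1$ one finds $\epsilon\simeq\frac{3\pi}{4}(1-l^2)$ and $I_2\to\pi/4$, so that $V\simeq-\sqrt{\lambda/3\pi}\,\epsilon^{3/2}/(3r)$. This agrees with \eqref{res4} for $n_1/N\to0$.

\paragraph{A quark instead of an antiquark.}
The reflection $x\to-x$ exchanges the two orientations and reverses the order of the cuts. The results \eqref{res3} and \eqref{res4} therefore also hold for a quark, with the replacements $\theta\to\pi-\theta$, $\bar K\to N_{F1}/N$ and $N-n_1\to N-n_{g+1}$. In particular, a quark misaligned by a small angle $\epsilon$ is attracted with an energy proportional to $\epsilon^{3/2}$ and to the square root of the number of rows of the tableau.

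\section{Discussion}\label{sec:disc}

\paragraph{Summary of the results.}
For every regular bubbling geometry we computed the gravitational potential on the supersymmetric profile, and we found the explicit $N_{F1}^{1/6}$ law that replaces \eqref{old} in the regime \eqref{regime}. The attraction is parametrically stronger than was estimated in \cite{BE}. We also confined the gauge potential to a window of width $O(\sqrt\lambda)/r$, uniformly in the tableau, and obtained its exact leading term near the BPS angle.

\paragraph{Comparison with weak coupling.}
In the channel where the antiquark removes a box from the longest rows, the exchange of one gluon or one scalar gives
\be
V=-\frac{g_s}{2r}\,(1+\cos\theta)\,\big[\bar K+(N-n_1)\big].
\ee
The term $\bar K$ appears in \eqref{res3} with the same coefficient. The remaining color factor $N-n_1$ is the quantity that enters \eqref{res4}, under the square root typical of strong coupling.

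\paragraph{What remains open.}
We have not found $V$ in closed form at generic angles when $g_s\bar K$ is comparable to or smaller than $\sqrt\lambda$. There we only have the bounds \eqref{res3}. We have not evaluated the gravitational potential on the geodesic profile also considered in \cite{BE}. Finally, the limit $\epsilon\to0$ in \eqref{res4} is taken after the classical limit, and worldsheet fluctuations are expected to matter at very small angles.

\appendix

\section{The limit of small stacks}\label{app:small}

In this appendix we shift $v$ and $F$ by $p_{g+1}$ and divide both by $\sqrt\lambda$. This leaves $D$ unchanged. Now $\mu$ has mass $1/2$, $p_{g+1}=0$ and $p_1=\kappa$. All constants are absolute.

\paragraph{The loop equation.}
The function $F^2-v^2+1$ is analytic away from the cuts and decays at infinity. On the $I$-th cut its imaginary part is $2p_Ih_0$. Hence
\be\label{loop}
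f\equiv F^2=v^2-1-m_1(v),\qquad m_k(v)=\int\frac{d\tilde\mu(t)}{(v-t)^k},
\ee
where $d\tilde\mu=2p_I\,d\mu$ is a positive measure on the first $g$ cuts. By \eqref{charges} its mass is
\be
M=\frac{\sqrt\lambda N_{F1}}{4N^2}=\frac{\ell_F^6}{8}\le\kappa\nu\le\varpi^4 .
\ee
In particular, \eqref{regime} implies that $\varpi$ and $\ell_F$ tend to zero.

\paragraph{The position of the cuts.}
On the last cut $F=ih_0$ and $m_1<0$, so \eqref{loop} gives $h_0^2\le1-x^2$. This cut has mass $(1-\nu)/2$, whereas the full semicircle has mass $1/2$. Its right end thus satisfies $e_{2g+1}\ge1-C\nu^{2/3}$.

For the opposite bound, evaluate \eqref{loop} at $x=e_1+\varpi^2$. There $m_1\le M/\varpi^2\le\varpi^2$, and \eqref{ubound} gives $F\le\kappa+\sqrt{\varpi^4+2\varpi^2}$. So $x^2-1\le C\varpi^2$. We conclude that $\tilde\mu$ is supported in $|t-1|\le C\varpi^2$.

\paragraph{The dilaton.}
In terms of $f$, equation \eqref{Dline} reads
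\be\label{Df}
D=\frac{2\,(3f'^3-6ff'f''+4f^2f''')}{f'\,(3f'^2f''+2ff'f'''-6ff''^2)},
\ee
with $f'=2x+m_2$, $f''=2-2m_3$ and $f'''=6m_4$. Let $d=x-1$ and fix a large constant $C_1$. We split the integral in \eqref{Eexact} into three ranges.

For $d\le C_1\varpi^2$ we have $p=O(\varpi)$. Since $0\le1-D^\gamma\le1$, this range contributes $O(\varpi)=o(\ell_F)$.

For $C_1\varpi^2\le d\le1$ we have $m_k=Md^{-k}(1+O(\varpi^2/d))$. The quantity $\iota=M/d^2$ is at most $(\varpi^2/d)^2$. The numerator of \eqref{Df} is $48x+O(\iota)$, and $f'=2x+O(\iota)$. The bracket in the denominator is
\be
24-24x^2m_3+24x(x^2-1)m_4+O(\iota+\iota\,m_3).
\ee
It follows that
\be
\frac1D=1+\frac{M}{d^3}\Big[1+O\big(d+\varpi^2/d\big)\Big],\qquad p^2=f=d\,(2+d)\big(1+O(\iota)\big).
\ee
At fixed $\xi=p/\ell_F$ both $d$ and $\varpi^2/d$ tend to zero, and $M/d^3\to\xi^{-6}$. This is \eqref{Dlimit}. Moreover $1-D^\gamma\le\min(1,C\xi^{-6})$ throughout this range. By dominated convergence it contributes $\ell_F(c_\gamma+o(1))$.

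Finally, for complex $|x|\ge2$ the numerator and the denominator of \eqref{Df} are both $48x+O(M)$. So $D-1$ is analytic there and bounded by $CM$. By \eqref{asym} it has a double zero at infinity, and the Schwarz lemma gives $|D-1|\le CM/|x|^2$. The range $d\ge1$ contributes $O(M)=o(\ell_F)$, which completes the proof.

\section{A calibration near the BPS angle}\label{app:cal}

We now prove the upper bound in \eqref{nearBPS}. Substituting $s=h\chi/y$ in \eqref{H} gives $\cH[s]=(h/y)\,\cK[\chi]$, where
\be\label{K}
\cK[\chi]=h_y\chi_y^2+\frac{P}{y^3}(y\chi_y-\chi)^2+\frac hy\chi_x^2+\frac{2h_x}{y}\chi\chi_x-2\chi_x .
\ee
We need a continuous $\chi$ with $\cK[\chi]\le0$ wherever $\chi>0$.

Set $a=\sin\epsilon$ and $b=1-\cos\epsilon$, so that $a^2+b^2=2b$. Fix $\delta>0$, two points $x_L<x_R$ in the gap $(e_3,e_2)$, and $L\ge1$ with $-L\le e_{2g+2}-1$. Constants may depend on these choices and on the geometry, but not on $\epsilon$, which is taken small.

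\paragraph{The region $x\le x_L$.}
Let $\alpha(x)=\delta+\int_x^{x_L}h_0$ and $y_*=\sqrt{2a\alpha/3}$. We take $\chi=\varphi+\psi$, with
\be
\varphi=\begin{cases}y^3/(2\alpha),&y\le y_*,\\ ay-\frac23ay_*,&y\ge y_*,\end{cases}
\qquad \psi=bx-\delta a^{3/2}\alpha^2(\pi-\arctan x).
\ee
The function $\varphi$ is $C^1$. Direct differentiation shows that
\be\label{phi}
0\le\varphi\le ay,\qquad 0\le\varphi_y\le a,\qquad h_0\frac{(y\varphi_y-\varphi)^2}{y^3}\le2\varphi_x\le Ca^{3/2}.
\ee
Also $\psi\le-a^{3/2}/C$. Where $\chi>0$ we therefore have $|\psi|<\varphi$, $\chi\le ay$ and $y\ge\sqrt a/C$.

First take $-L\le x\le x_L$. Here $\chi_x=O(a^{3/2})$. Using $|F'|\le C(1+y^{-1/2})$ and $h/y\le1+C/y$, the first, third and fourth terms of \eqref{K} are $O(a^{7/4})$. The second term is $PT$, where
\be
T=\frac{(y\varphi_y-\varphi+|\psi|)^2}{y^3}\le\frac{Ca^3}{y^3}.
\ee
For $y\le a^{1/4}$ we have $T=O(a^{3/2})$, and $P-h_0\to0$ uniformly. For $y\ge a^{1/4}$ we have $T=O(a^{9/4})$, and $P\le\max h_0$. Hence $PT=h_0T+o(a^{3/2})$ uniformly.

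Now expand the square in $T$ and use $|\psi|<\varphi$. The terms containing $\psi$ are at most $5|\psi|/(2\alpha)$ for $y\le y_*$, and at most $7|\psi|/(2\alpha)$ for $y\ge y_*$. With \eqref{phi} this gives $h_0T\le2\varphi_x+4h_0|\psi|/\alpha$. On the other hand,
\be
2\psi'=\frac{4h_0|\psi|}{\alpha}+\frac{2\delta a^{3/2}\alpha^2}{1+x^2}+O(a^2).
\ee
Therefore $\cK\le-2\delta^3a^{3/2}/(1+x^2)+o(a^{3/2})$, which is negative.

Next take $x\le-L$. Here $\alpha=A+\delta$ is constant, and $\chi_x=b+\eta$ with $\eta=\delta a^{3/2}\alpha^2/(1+x^2)$. At this distance from the cuts, $h_y$ and $h/y$ are $1+O(|v|^{-2})$, while $h_x/y=O(|v|^{-3})$ and $P/y^3=O(|v|^{-4})$. Since $0<\chi\le ay$ and $|\nabla\chi|\le Ca$,
\be
\cK\le a^2+(b+\eta)^2-2(b+\eta)+\frac{Ca^2}{|v|^2}\le-\eta+\frac{Ca^2}{|v|^2}<0 .
\ee

\paragraph{The region $x\ge x_R$.}
We take $\chi=ay+a^2q$, with $q=p-p_1$. Using $q_x=h_y$ and $q_y=-h_x$, we find
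\be
\cK=h_y\big(-a^2+a^4B\big),\qquad B=h_x^2+\frac{2qh_x+hh_y}{y}+\frac{P\,(q+yh_x)^2}{y^3h_y}.
\ee
It suffices to show that $B$ is bounded. At infinity $B\to1$. For the local bound, note that $h_yB$ is the part of $\cK[q]$ quadratic in $q$. Comparing with \eqref{norm},
\be
B=D\left(\frac{G^2}{\cF^2}+\frac{|\nabla G|^2}{\Delta}\right),\qquad G=\frac{hq}{y}=\frac{{\rm Im}\,(F-p_1)^2}{2y}.
\ee
The function $(F-p_1)^2$ is real on the real axis for $x>e_3$, so it continues analytically across the first cut. Hence $G$ is smooth up to $y=0$. Since $D\le1$, $\Delta\ge1$ and $\cF>0$, the function $B$ is locally bounded. Thus $\cK\le0$ for small $a$.

\paragraph{The strip $x_L\le x\le x_R$.}
We interpolate linearly in $x$ between the two functions above. Their difference is
\be
\chi(x_R,y)-\chi(x_L,y)=(ay-\varphi)+|\psi(x_L)|+a^2q(x_R,y).
\ee
Here $0\le ay-\varphi\le Ca^{3/2}$ and $q(x_R,y)$ is bounded. So $a^{3/2}/C\le\chi_x\le Ca^{3/2}$ in the strip, and also $|\chi_y|\le Ca$ and $|\chi|\le Ca(1+y)$. The strip stays away from the cuts, so $h_y$, $h/y$, $(1+y)^4P/y^3$ and $(1+y)^3h_x/y$ are bounded there. The first four terms of \eqref{K} are then $O(a^2)$, and $\cK<0$.

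\paragraph{The resulting bound.}
The function $s=h\chi/y$ is continuous for $y>0$. It satisfies $s\le C(1+|v|)$, because $s\le ah$ on the left and $s=ah+a^2G$ on the right. The criterion of section \ref{sec:strings} therefore gives $\sigma\ge s$. On the ray $\arg v=\pi-\epsilon$ we have $ay+bx=|v|+x$, and so
\be
\Omega(\pi-\epsilon)\le a^{3/2}\left[\frac23\sqrt{\frac{2(A+\delta)}{3}}+\frac{3\pi}{2}\,\delta\,(A+\delta)^2\right].
\ee
Taking $\epsilon\to0$ and then $\delta\to0$ completes the proof of \eqref{nearBPS}.

\end{document}
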